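\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HHH}{H}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title{On the rational fibrations of moduli spaces\\ of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

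\begin{document}
\maketitle

\begin{abstract}
Let $g\geq 3$ and $n\geq 0$. We show that a rational fibration of $\cM_{g,n}$ onto a non-uniruled variety either has fibres with at most one modulus, or has a base of Kodaira dimension zero and geometric genus one. Both alternatives occur in genus $11$. We deduce that for $g\geq 12$ a uniruled $\cM_{g,n}$ is rationally connected if and only if it carries no holomorphic forms, and that for $g\geq 4$ every $\cM_{g,n}$ is either of general type or special in the sense of Campana. We obtain the same dichotomy for curves with unordered points whenever $\cM_g$ is not of general type.
\end{abstract}

\section{Introduction}

Severi asked whether the general curve of genus $g$ can be written down in free parameters, that is, whether $\cM_g$ is unirational. This is so for $g\leq 14$ (see \cite{Verra}), while $\cM_{15}$ is rationally connected \cite{BrunoVerra} and $\cM_{16}$ is uniruled \cite{FV16}. At the other end, $\cM_g$ is of general type for $g\geq 22$ \cite{HM,EH,FJP} and for $g=19,20$ \cite{Farkas}. The spaces $\cM_{g,n}$ of pointed curves go through a similar transition as $n$ grows \cite{Logan}.

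Between the two regimes, unirationality can fail for a less visible reason: the space may be fibred over a smaller variety which is not uniruled. Barros \cite{Barros} showed that this happens for the uniruled spaces $\cM_{11,9}$ and $\cM_{11,10}$, which dominate moduli spaces of pointed K3 surfaces. Keneshlou and Tanturri \cite{KT} pointed to these examples as a limit on how far the gap between the unirational and the uniruled range can be closed, and narrowed that gap in genus $12$ and $13$.

This raises the question of which non-uniruled varieties can be dominated by $\cM_{g,n}$. We study it for all $g\geq3$ and all $n$ at once. The arguments do not require the Kodaira dimension of $\cM_{g,n}$ to be known.

\subsection*{Main contributions}

We work over $\CC$. A \emph{fibration} is a dominant rational map with irreducible general fibre onto a smooth projective variety $Z$ of positive dimension. The \emph{number of moduli} $\mu(f)$ of a fibration $f\colon\cM_{g,n}\dashrightarrow Z$ is the dimension of the image in $\cM_g$ of its general fibre. Our main result, proved in Section \ref{sec:pointed}, is the following.

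\begin{theorem}\label{main}
Let $g\geq 3$, and let $f\colon\cM_{g,n}\dashrightarrow Z$ be a fibration with $Z$ not uniruled. Then either $\mu(f)\leq 1$, or $\kappa(Z)=0$ and $p_g(Z)=1$.

In particular, a variety of positive Kodaira dimension which is dominated by $\cM_{g,n}$ has dimension at least $3g-4$.
\end{theorem}

The two examples of Barros show that the bound on $\mu(f)$ cannot be lowered and that the second alternative cannot be dropped (Example \ref{eleven}). From genus $12$ on, we can rule out the first alternative for the maximal rationally connected fibration.

\begin{theorem}\label{rc}
Let $g\geq 12$ and assume that $\cM_{g,n}$ is uniruled. Then its maximal rationally connected quotient is a point, or has $\kappa=0$ and $p_g=1$. Consequently, $\cM_{g,n}$ is rationally connected if and only if $\HHH^0(\oM_{g,n},\Omega^p)=0$ for all $p>0$.
\end{theorem}

Our method also applies to fibrations whose base is of general type only in Campana's orbifold sense. A variety with no such fibration is called \emph{special} \cite{Campana}; see Definition \ref{defspecial}.

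\begin{theorem}\label{special}
For $g\geq 4$ and $n\geq 0$, the space $\cM_{g,n}$ is either of general type or special. More precisely, a fibration of general type of $\cM_{g,n}$ is birationally one of the following:
\begin{itemize}
\item a map $\cM_{g,n}\to\cM_{g,k}$ forgetting $n-k\geq 0$ of the points, with $\cM_{g,k}$ of general type;
\item the map $\cM_{g,n}\to\cM_g$ followed by a fibration in curves, with $\cM_g$ of general type.
\end{itemize}
\end{theorem}

Campana conjectures that a variety has a dense set of points over some number field exactly when it is special \cite[\S 9]{Campana}. By Theorem \ref{special}, his conjecture predicts that for $g\geq4$ this holds for every $\cM_{g,n}$ which is not of general type, whether or not it is unirational.

In Section \ref{sec:unordered} we turn to the space $\cM^u_{g,n}=\cM_{g,n}/S_n$ of curves with $n$ unordered points, and to the universal Picard variety $\cP_{g,d}$.

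\begin{theorem}\label{unordered}
Let $g\geq 4$ be such that $\cM_g$ is not of general type, for instance $4\leq g\leq 16$. Then every $\cM^u_{g,n}$ is either of general type or special. It is special for $n\geq g$, and so is $\cP_{g,d}$ for every $d$.
\end{theorem}

The idea of the proofs is as follows. A fibration determines a line bundle $L\subset\Omega^p$ on the moduli \emph{stack}, so the coefficients of $L$ in the standard basis of the Picard group are integers. Restricting to powers of a general curve, we show that the coefficient of each cotangent class is $0$ or $1$, and that a coefficient $1$ forces the curve to be constant along the fibres. We apply this first to the marked points, and then to the branches of the node on each boundary divisor met by the general fibre.

Several questions remain open. We do not prove that any new space is unirational, nor do we determine a new Kodaira dimension. We have not been able to exclude the quotient of Kodaira dimension zero in Theorem \ref{rc}, or the fibration in curves in Theorem \ref{special}; we know no example of either.

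\section{Preliminaries}

Throughout, $g\geq 3$. We write $X=\oM_{g,n}$ for the smooth Deligne--Mumford stack of stable pointed curves and $\pi\colon X\to\oM_g$ for the forgetful map. Birational properties always refer to a smooth projective model of the coarse space.

\subsection{Divisors on $\oM_{g,n}$}\label{sec:divisors}

By \cite{AC}, the group $\Pic(X)$ is free on the classes $\lambda$, $\psi_1,\dots,\psi_n$ and the classes $\delta_\Delta$ of the boundary divisors $\Delta$. These classes are also a basis for numerical equivalence. We use the usual notation $\Delta_{i:S}$ for the divisors of reducible curves, and $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$ for the boundary divisors of $\oM_g$. The canonical class of the stack is $K_X=13\lambda+\sum\psi_i-2\delta$, where $\delta$ is the total boundary.

Attaching a pencil of plane cubics at a base point to a fixed pointed curve of genus $g-1$ gives a curve $P$. Such curves sweep out $\Delta_{1:\emptyset}$, and
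\begin{equation}\label{pencil}
\lambda\cdot P=1,\qquad \delta_0\cdot P=12,\qquad \delta_{1:\emptyset}\cdot P=-1,
\end{equation}
the other generators having degree zero.

As $g\geq 3$, each boundary divisor $\Delta$ is the image of a gluing map
\[
\xi\colon \oM_{h,m}\times T\longrightarrow X,\qquad h\geq 2.
\]
Here $T$ is a point if the node is non-separating, and otherwise $T$ is the moduli stack of the other side of the node. If both sides have genus at least $2$, either can be taken as the first factor. We also allow $\xi=\mathrm{id}_X$.

Let $\cC_h^m$ be the $m$-fold fibre power of the universal curve $\cC_h\to\cM_h$, and put $W=\cC^m_h\times T$. Away from the triple diagonals, which have codimension $2$, the stack $W$ is open in $\oM_{h,m}\times T$. Line bundles and their sections can therefore be pulled back from $X$ to $W$, and we denote this by $\xi^*$ as well.

The fibres of $W\to\cM_h\times T$ are the powers $C^m$ of smooth curves. Let $D_{ij}\subset C^m$ be the diagonals, and let $\omega_i$ be the pull-back of $K_C$ from the $i$-th factor. On $C^m$ we have $\psi_i=\omega_i+\sum_jD_{ij}$, and the normal bundle of a gluing map is minus the sum of the cotangent classes of the two branches. Hence
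\begin{equation}\label{restriction}
\xi^*\Big(a\lambda+\sum c_i\psi_i-\sum b_{\Delta'}\delta_{\Delta'}\Big)\Big|_{C^m}\equiv\sum c_i'\omega_i+\sum e_{ij}D_{ij}
\end{equation}
for some $e_{ij}$, where $c'_i=c_i$ at a marked point and $c'_i=b_\Delta$ at a branch of the node.

\subsection{Divisors on powers of a curve}

Let $C$ be a very general curve of genus $h\geq 2$, and let $F_i$ be a fibre of the $i$-th projection of $C^m$. The Jacobian of $C$ has endomorphism ring $\mathbb Z$, so the $F_i$ and the $D_{ij}$ form a basis for the numerical classes of divisors. We define the \emph{weight} of a class by
\[
w\Big(\sum d_iF_i+\sum e_{ij}D_{ij}\Big)=\sum d_i .
\]
The next lemma is a version of Kouvidakis' theorem on the extremality of the diagonal in a symmetric product \cite{Kouvidakis}. We include a proof.

\begin{lemma}\label{weight}
A pseudo-effective class on $C^m$ has non-negative weight. An effective divisor of weight zero is supported on the diagonals, and a line bundle of weight zero has at most one section up to scalars.
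\begin{proof}
The diagonals have weight zero and independent classes. So it suffices to show that a prime divisor $D\equiv\sum d_iF_i+\sum e_{ij}D_{ij}$ which is not a diagonal has positive weight. We use induction on $m$, the case $m=1$ being clear.

The degree of $D$ on a general curve in the $i$-th coordinate direction is $d_i+\sum_je_{ij}$. This is non-negative for all $i$ and positive for some $i$, which settles the case where all $e_{ij}\leq 0$. If, say, $e_{12}>0$, we restrict $D$ to $D_{12}\cong C^{m-1}$. The restriction is effective and has weight $w(D)-(2h-2)e_{12}$, which is non-negative by induction.
\end{proof}
\end{lemma}

\subsection{Fibrations}

Let $\phi\colon V\dashrightarrow Z$ be a dominant rational map from a smooth variety or Deligne--Mumford stack, and let $p=\dim Z$. We denote by $\cT_\phi\subset T_V$ the saturated subsheaf which is generically $\ker d\phi$, and by $L_\phi\subset\Omega^p_V$ the saturation of the pull-back of $K_Z$. Setting $K_\phi=-c_1(\cT_\phi)$, we have
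\[
K_V=K_\phi+L_\phi .
\]

\begin{definition}\label{defspecial}
A fibration $\phi$ of a smooth proper $V$ is \emph{of general type} if $\kappa(V,L_\phi)\geq p$. A variety is \emph{special} if a smooth projective model of it has no fibration of general type.
\end{definition}

For varieties one always has $\kappa(L_\phi)\leq p$, and these are Campana's notions, expressed through Bogomolov sheaves \cite[\S 2]{Campana}. Every fibration onto a variety of general type is of general type. Tensor forms on a smooth projective model of the coarse space pull back to $X$. So a fibration of general type of such a model is also of general type on the stack $X$, and it is enough to study the latter.

\begin{lemma}\label{almost}
Let $f\colon X\dashrightarrow Z$ be a fibration, and assume that $Z$ is not uniruled or that $f$ is of general type. Then $f$ restricts to a smooth proper morphism $U\to Z^0$ between dense open subsets of $X$ and $Z$.
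\begin{proof}
Choose a finite flat cover $\rho\colon\tilde X\to X$ by a smooth projective variety \cite{KV}, and let $\tilde f$ be the fibration in the Stein factorisation of $f\rho$. We claim that its general fibre misses its indeterminacy locus.

If $f$ is of general type then so is $\tilde f$, and the claim is \cite[Theorem 2.22]{Campana}. If $Z$ is not uniruled, resolve $\tilde f$ by blowing up smooth centres. The fibres of the resolution are rationally chain connected, while a very general point of the base lies on no rational curve. The claim follows in this case too.

The base locus of the linear system defining $f\rho$ is the preimage of that of $f$. We conclude by generic smoothness.
\end{proof}
\end{lemma}

Let $f$ be as in Lemma \ref{almost}, and let $Y$ be a very general fibre. A prime divisor of $X$ is \emph{horizontal} if it dominates $Z$. Otherwise it is \emph{vertical}, and it does not meet $Y$. Let $H$ be the class of the linear system defining $f$, for some projective embedding of $Z$. Both $L_f$ and $H$ are trivial on $Y$. We record three consequences.
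\begin{itemize}
\item[(F1)] For every rational $\varepsilon>0$, the class $L_f+\varepsilon H$ is represented by an effective $\QQ$-divisor, and all components of this divisor are vertical. Effectivity is clear if $f$ is of general type. Otherwise it follows from the pseudo-effectivity of $K_Z$ \cite{BDPP}.
\item[(F2)] Let $\xi$ be the identity or the gluing map of a horizontal boundary divisor. Then $f\xi$ is dominant, and pulling back forms shows that $L_{f\xi}-\xi^*L_f$ is effective. By (F1), $\xi^*L_f$ is pseudo-effective on a very general $C^m$.
\item[(F3)] Ratios of sections of powers of $L_f$ belong to $\CC(Z)$. If $f$ is of general type, $\CC(Z)$ is algebraic over the field which they generate.
\end{itemize}

\section{On the fibrations of $\cM_{g,n}$}\label{sec:pointed}

For \emph{morphisms} the situation is well understood: by Gibney, Keel and Morrison \cite{GKM}, a morphism with connected fibres from $\oM_{g,n}$ onto a projective variety of positive dimension is a forgetful map followed by a birational morphism. Rational maps are far more plentiful, and even those with non-uniruled target need not be forgetful.

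One example is the Abel--Jacobi map $\cM_{g,n}\to\cP_{g,n}$ for $n>g\geq 10$, whose base is not uniruled by \cite{BFV,FVJac}; here $\mu=0$. Another comes from Mukai's theorem \cite{Mukai} that a general curve of genus $11$ is a hyperplane section of a unique K3 surface. For $n\leq 10$ this gives a fibration
\begin{equation}\label{mukai}
\cM_{11,n}\dashrightarrow\cF_{11,n}
\end{equation}
onto the moduli space of $n$-pointed K3 surfaces of genus $11$, with fibre $\PP^{11-n}$ and $\mu=11-n$.

\subsection{Fibre powers of the universal curve}

The following proposition is the key step. We keep the notation $W=\cC_h^m\times T$ of Section \ref{sec:divisors}, and write $(C,x_1,\dots,x_m)$ for a point of $\cC_h^m$.

\begin{proposition}\label{key}
Let $\phi\colon W\dashrightarrow Z$ be dominant, and let $L$ be a line bundle on $W$ such that $L_\phi-L$ is effective. Assume that on a very general $C^m$ the class of $L$ is pseudo-effective and equal to $\sum c_i\omega_i+\sum e_{ij}D_{ij}$, with all $c_i\in\mathbb Z$. Then:
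\begin{itemize}
\item[\rm(a)] every $c_i$ is $0$ or $1$;
\item[\rm(b)] if $c_j=0$, ratios of sections of powers of $L$ do not depend on $x_j$;
\item[\rm(c)] if $c_i=1$, the isomorphism class of $(C,x_i)$ is constant on each component of a general fibre of $\phi$.
\end{itemize}
\begin{proof}
Put $I=\{i\mid c_i\geq 1\}$, $J=\{j\mid c_j\leq 0\}$ and $t=\sum_{i\in I,\,j\in J}e_{ij}$. Let $C^I$ and $C^J$ be very general slices of $C^m$, on which the remaining coordinates are fixed. By Lemma \ref{weight},
\begin{equation}\label{first}
0\leq w(L|_{C^J})=(2h-2)\sum_{j\in J}c_j+t .
\end{equation}
The slice $G=C^I$ is a fibre of $W\to\cC_h^J\times T$, so there is an exact sequence
\begin{equation}\label{tangent}
0\longrightarrow T_G\longrightarrow T_W|_G\longrightarrow N\otimes\cO_G\longrightarrow 0,
\end{equation}
where $N$ is a tangent space of $\cC_h^J\times T$. Outside a subset of codimension $2$ in $G$, the sheaf $\cT=\cT_\phi|_G$ is a subbundle of $T_W|_G$, say of rank $q$. Thus $\det\cT$ has a non-zero map to $\wedge^rT_G\otimes\wedge^{q-r}N$ for some $r$. As $\wedge^rT_G$ is a sum of line bundles of weight $-r(2h-2)$, we get
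\begin{equation}\label{second}
0\leq w(K_\phi|_G)\leq w\big((K_W-L)|_G\big)=(2h-2)\sum_{i\in I}(1-c_i)-t .
\end{equation}
The sum of the right-hand sides of \eqref{first} and \eqref{second} is a sum of non-positive terms. Hence all these terms vanish, which is (a), and
\[
w(L|_{C^J})=w(K_\phi|_G)=0 .
\]
The first equality and Lemma \ref{weight} give (b). The second gives
\begin{equation}\label{nomap}
\operatorname{Hom}(\det\cT,\wedge^rT_G)=0\qquad\text{for all }r>0 .
\end{equation}

We now prove (c). By \eqref{nomap}, the map $\cT\to N\otimes\cO_G$ is injective. Its Pl\"ucker coordinates are sections of $K_\phi|_G$. By Lemma \ref{weight} they are all proportional to one section, whose divisor has the form $\sum m_{ik}D_{ik}$. So there is a \emph{fixed} subspace $N_0\subset N$ of dimension $q$ such that $\cT$ maps into $N_0\otimes\cO_G$, with determinant vanishing along this divisor.

Take $v\in N_0$, and let $\bar v\in\HHH^1(T_C)=\HHH^0(2K_C)^\vee$ be its image in the tangent space of $\cM_h$. We claim that $\bar v=0$. Fix $i\in I$ and let $C\subset G$ be a general curve in the $i$-th coordinate direction. Consider the divisor $E=\sum_{k\in I\setminus\{i\}} m_{ik}x_k$ on $C$. Since $L$ is pseudo-effective, its degree $d$ satisfies
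\[
d=K_\phi\cdot C\leq (K_W-L)\cdot C\leq 2h-2 .
\]
By Cramer's rule, $v$ lifts to a section of $\cT|_C(E)$. Projecting to $\cC_h$ by means of $x_i$, we see that $\bar v$ lifts, with poles bounded by $E$, in the sequence
\[
0\longrightarrow T_C\longrightarrow T_{\cC_h}|_C\longrightarrow\HHH^1(T_C)\otimes\cO_C\longrightarrow 0 .
\]
The coboundary of this sequence is the Kodaira--Spencer map, which is the identity. Therefore $\bar v$ vanishes in $\HHH^1(T_C(E))$, that is, it annihilates $\HHH^0(2K_C-E)$.

Neither $\bar v$ nor the $m_{ik}$ depend on the points $x_k$ with $k\in I$. We let all of these points tend to one general point $x$. As $d\leq 2h-2$, we have $\HHH^1(2K_C-dx)=0$. So the spaces $\HHH^0(2K_C-E)$ form a vector bundle near $E=dx$, and $\bar v$ annihilates $\HHH^0(2K_C-dx)$. Since $d\leq 3h-4$, this space contains a non-zero section vanishing to order at least $3h-4$ at $x$. If $\bar v\neq0$, then $\bar v^\perp$ is a space of sections of dimension $3h-4$ which contains such a section for general $x$. Its Wronskian vanishes identically, which is impossible in characteristic zero. This proves the claim.

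Thus $\cT$ is tangent to $C^m\times T$, along which \eqref{tangent} splits. So $\cT$ is generically the graph of a map $N_0\otimes\cO_G\to T_G$. If this map were non-zero, $\det\cT$ would have a non-zero component in $T_G\otimes\wedge^{q-1}N_0$, against \eqref{nomap}. Hence $\cT_\phi$ is tangent to the fibres of $W\to\cC_h^I$, which gives (c).
\end{proof}
\end{proposition}

\subsection{Fibrations with non-uniruled base}

We treat the two kinds of fibrations of Lemma \ref{almost} together.

\begin{theorem}\label{structure}
Let $f\colon X\dashrightarrow Z$ be a fibration with $\mu(f)\geq 1$, and assume that $Z$ is not uniruled or that $f$ is of general type. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $L_f=\cO_X(B)$ for an effective divisor $B$ supported on the boundary, and $\kappa(L_f)=0$.
\item[\rm(ii)] $\mu(f)=1$, and the curve $R=\pi(Y)$ satisfies
\[
a\,(\lambda\cdot R)=\sum_{i\geq0}\beta_i\,(\delta_i\cdot R)
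\]
for an integer $a>0$ and some $\beta_i\in\{0,1\}$.
\end{itemize}
\begin{proof}
Write $L_f=a\lambda+\sum c_i\psi_i-\sum b_\Delta\delta_\Delta$, with integer coefficients. By (F2) and \eqref{restriction}, Proposition \ref{key} applies to $\xi=\mathrm{id}$. Since $\mu(f)\geq1$, all the $c_i$ vanish.

\emph{Step 1: removing the boundary part.} Split the divisor of (F1) as
\[
L_f+\varepsilon H\equiv M_\varepsilon+B_\varepsilon ,
\]
where $B_\varepsilon$ is supported on the boundary and $M_\varepsilon$ has no boundary component. Both are effective, and the pseudo-effective cone contains no line, so their classes remain bounded as $\varepsilon\to0$. Along a subsequence we obtain $L_f\equiv M+B$, where $B$ is a non-negative real combination of vertical boundary divisors and
\[
M=a\lambda-\sum\beta_\Delta\delta_\Delta
\]
is a limit of effective divisors without boundary components. In particular $M$ is numerically trivial on $Y$, and $\beta_\Delta=b_\Delta$ for every horizontal $\Delta$.

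The class $M$ is pseudo-effective on $X$ and on every boundary divisor. By \eqref{restriction} and Lemma \ref{weight}, all $\beta_\Delta\geq0$.

Suppose that $a\leq0$. Then $-M$ is pseudo-effective too, so $M=0$. Comparing coefficients, $B$ is integral and $L_f=\cO_X(B)$. Now let $D$ be an effective divisor equivalent to a multiple of $B$. Its non-boundary part has no $\lambda$ or $\psi$ term, so it vanishes by the argument just given. The boundary classes being independent, $D$ is that multiple of $B$. Hence (i) holds. From now on we assume $a>0$.

\emph{Step 2: $M$ comes from $\oM_g$.} Consider the map forgetting $x_j$. The degree of $M$ on its general fibre is $-\sum_k\beta_{0:\{j,k\}}$. This is non-negative, so all $\beta_{0:\{j,k\}}$ vanish. The fibre over a general point of $\Delta_{i:S}\subset\oM_{g,n-1}$ has two components, each of which sweeps out a boundary divisor of $X$. The degrees of $M$ on them are $\pm(\beta_{i:S\cup\{j\}}-\beta_{i:S})$, and both are non-negative. Hence $\beta_{i:S}$ does not depend on $S$, and it is zero for $i=0$. In other words,
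\[
M=\pi^*M',\qquad M'=a\lambda-\sum_{i\geq 0}\beta_i\delta_i ,
\]
and $M'$ is numerically trivial on $\pi(Y)$.

\emph{Step 3: the boundary of $\pi(Y)$.} If $\pi(Y)$ meets $\Delta_i$, then some boundary divisor $\Delta$ of $X$ lying over $\Delta_i$ is horizontal. Proposition \ref{key}(a), applied to its gluing map, gives $\beta_i=b_\Delta\in\{0,1\}$. So (ii) follows once we know that $\mu(f)=1$.

Suppose that $\mu(f)\geq2$. Let $\Gamma\subset\pi(Y)$ be an irreducible complete curve meeting $\cM_g$. Then $\lambda\cdot\Gamma>0$ and $M'\cdot\Gamma=0$. So there is an index $i$ such that
\begin{equation}\label{index}
\beta_i=1\quad\text{and}\quad\pi(Y)\cap\Delta_i\neq\emptyset .
\end{equation}
Let $Q$ be a component of $\pi(Y)\cap\Delta_i$; it has dimension $\mu(f)-1\geq1$. It is the image of a component of $\xi^{-1}(Y)$, where $\xi$ is the gluing map of a horizontal divisor over $\Delta_i$. Now $\xi^{-1}(Y)$ is a general fibre of $f\xi$, so each of its components meets any prescribed dense open set. By \eqref{restriction} and Proposition \ref{key}(c), the pair $(C,x)$ is constant along $Q$ whenever $x$ is a branch of the node lying on a component $C$ of the normalisation of genus at least $2$.

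If $i\neq1$ this applies to both branches, so $Q$ is a point, a contradiction. If $i=1$, only the elliptic tail can vary, so $Q$ is one of the curves $P$ of \eqref{pencil}. Then
\[
0=M'\cdot P=a-12\beta_0+1,
\]
so $\beta_0>0$. As $P$ meets $\Delta_0$, the index $i=0$ also satisfies \eqref{index}, and we have just excluded this.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $\mu(f)\geq2$, we are in case (i) of Theorem \ref{structure}. A non-zero section of $L_f$ is a holomorphic $p$-form on $X$. By Lemma \ref{almost}, it is the pull-back of a $p$-form $\tau$ on $Z^0$. A rational form of top degree on $Z$ is holomorphic as soon as its pull-back to a smooth projective variety dominating $Z$ is holomorphic. Applying this to the cover $\tilde X$, we get $0\neq\tau\in\HHH^0(K_Z)$. On the other hand $\kappa(Z)\leq\kappa(L_f)=0$. Thus $\kappa(Z)=0$ and $p_g(Z)=1$.

For the last assertion, take the Stein factorisation of the dominant map. Its base still has positive Kodaira dimension, so $\mu\leq1$. The images of the fibres cover a dense subset of $\cM_g$, so the base has dimension at least $3g-3-\mu$.
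\end{proof}

\begin{example}\label{eleven}
By \cite{Barros} we have $\kappa(\cF_{11,9})\geq0$. For $n=9$ the fibration \eqref{mukai} has $\mu=2$, so the second alternative of Theorem \ref{main} occurs. We recover in this way the theorem of Barros and Mullane \cite{BM} that $\kappa(\cF_{11,9})=0$.

The map $\cF_{11,10}\to\cF_{11,9}$ is a family of K3 surfaces with $19$ moduli, so $\kappa(\cF_{11,10})\geq19$ by \cite{Kawamata}. Thus for $n=10$ the fibration \eqref{mukai} has $\mu=1$ and a base of positive Kodaira dimension.
\end{example}

\subsection{Rational connectedness}

For every $g\geq12$ there is an effective divisor on $\oM_g$ of class $\alpha\lambda-\sum\gamma_i\delta_i$ with
\begin{equation}\label{slope}
0<\alpha<7\gamma_0,\qquad \gamma_i\geq3\gamma_0\quad\text{for }i\geq1 .
\end{equation}
For odd $g\geq13$ one takes a Brill--Noether divisor, and for even $g\geq14$ the Petri divisor of minimal pencils; their classes are given in \cite[Theorems 1 and 2]{EH}. For $g=12$ one takes the divisor with $\alpha/\gamma_0=4415/642$ of \cite{FVSpin}. By \cite{FP} it satisfies $\gamma_1\geq12\gamma_0-\alpha$, and $\gamma_i\geq(6i+18)\gamma_0-(i+1)\alpha$ for $2\leq i\leq6$.

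\begin{proof}[Proof of Theorem \ref{rc}]
Let $f\colon X\dashrightarrow Z$ be the maximal rationally connected fibration, and assume that $Z$ is not a point. Then $Z$ is not uniruled \cite{GHS}. The fibres of $f$ have positive dimension, and $C^n$ contains no rational curves, so $\mu(f)\geq1$. In case (i) of Theorem \ref{structure} we conclude as above that $\kappa(Z)=0$, that $p_g(Z)=1$, and that $X$ has a non-zero holomorphic form. A rationally connected variety has no such forms, so it only remains to exclude case (ii).

In that case $R$ is a rational curve through a very general point of the coarse space $\overline M_g$. Each point of $R\cap\Delta_1$ is the image of a whole component of $Y\cap\Delta$, for some horizontal $\Delta$ lying over $\Delta_1$. It is therefore a general point of $\Delta_1$, where $\overline M_g$ is smooth. Outside $\Delta_1$ the singularities of $\overline M_g$ are canonical \cite[Theorem 2]{HM}. The strict transform of $R$ in a resolution is a free rational curve. It follows that $K_{\overline M_g}=13\lambda-2\delta-\delta_1$ has negative degree on $R$.

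Put $\ell=\lambda\cdot R>0$, $d=\delta_0\cdot R$ and $e=\sum_{i\geq1}\delta_i\cdot R$. Since $R$ lies neither in the boundary nor in the divisor \eqref{slope}, we get
\[
13\ell<2d+3e,\qquad d+3e<7\ell .
\]
Hence $d>6\ell$ and $e<\ell/3$. By (ii), $a\ell$ lies between $\beta_0d$ and $\beta_0d+e$. If $\beta_0=0$ this gives $0<a<1/3$, and if $\beta_0=1$ it gives $6<a<7$. Both are impossible, because $a$ is an integer.
\end{proof}

\subsection{Fibrations of general type}

In this subsection $g\geq4$. We first note that $\cM_{g,n}$ is of general type as soon as $K_X$ is big. Indeed, \eqref{pencil} gives $K_X\cdot P=-9$, so every section of $rK_X$ vanishes to order at least $9r$ along $\Delta_{1:\emptyset}$. The canonical class of the coarse space is $K_X-\delta_{1:\emptyset}$, and its pluricanonical forms extend to any resolution \cite{HM,Logan}.

\begin{proof}[Proof of Theorem \ref{special}]
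If $\cM_{g,k}$ is of general type, so is $\cM_{g,n}$ for $n\geq k$, by subadditivity \cite{Kawamata}. So the first assertion follows from the second.

Let $f$ be a fibration of general type of $X$. Suppose that $f=f'\pi_j$, where $\pi_j$ forgets $x_j$. The map $\pi_j$ is flat, has connected fibres, and is smooth outside codimension $2$. Thus $L_f=\pi_j^*L_{f'}$, and $f'$ is of general type. We may therefore assume that $f$ depends on every marked point.

Suppose that $n\geq1$. By (F3) and Proposition \ref{key}(b), no $c_j$ is zero. By Proposition \ref{key}(c), $f$ is birational. Whenever $f$ is birational, $K_X=L_f$ is big and we are done.

There remains the case where $n=0$ and $f$ is not birational. As $\kappa(L_f)>0$, Theorem \ref{structure} shows that $Y$ is a curve. We have to prove that $K_X$ is big.

Write $L_f=a\lambda-\sum b_i\delta_i$, and let $\xi$ be the gluing map of a horizontal $\Delta_i$. Then $f\xi$ is generically finite, so $\xi^*L_f$ is big by (F3). Proposition \ref{key}(a) and (b) give $b_i=1$. Moreover $i\neq1$, because otherwise (F2) would make the canonical class of $\oM_{g-1,1}\times\oM_{1,1}$ big.

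So $Y$ misses $\Delta_1$, as well as any given locus of codimension $2$. It is thus a smooth projective curve which parametrises curves without automorphisms, and its normal bundle is trivial. From $L_f\cdot Y=0$ we get $\delta\cdot Y=a(\lambda\cdot Y)$, and therefore
\[
2g(Y)-2=K_X\cdot Y=(13-2a)(\lambda\cdot Y).
\]
The right-hand side is not zero. If it is negative, then $Y=\PP^1$ and $\lambda\cdot Y\leq2$. The Hodge bundle on $Y$ is nef of rank $g\geq4$, so it has a trivial summand, and the Jacobians of the family have a non-zero fixed part. This is impossible, since the family is not isotrivial and a very general Jacobian is simple. Hence $g(Y)\geq2$.

Choose $r$ such that the image of the map given by $|rL_f|$ has dimension $p$. Let $X'$ be a resolution of the coarse space on which this map is a morphism, given by a free divisor $H'$, and let $f'$ be the fibration induced by $f$. The leaves of the foliation $\cT_{f'}$ are not rational, so $K_{f'}$ is pseudo-effective by Brunella's theorem \cite{Brunella}. It has positive degree on $Y$, so $K_{f'}+tH'$ is big for $t\gg0$, and hence for every $t>0$. We take $t=1/r$ and pull back to $X$. The pull-back of $K_{f'}$ is a subsheaf of $K_f$, and that of $H'$ is a subsheaf of $rL_f$. Thus $K_X=K_f+L_f$ is big.
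\end{proof}

\section{On the fibrations of $\cM^u_{g,n}$}\label{sec:unordered}

Unlike $\cM_{g,n}$, the space $\cM^u_{g,n}$ is never of general type for $n\geq g$, since it is then birational to a family of projective spaces over $\cP_{g,n}$. Its Kodaira dimension can nevertheless be large: $\kappa(\cM^u_{g,g})=3g-3$ for all $g\geq12$ \cite{FVJac}. Theorem \ref{unordered} says that these spaces are special as long as $\cM_g$ is not of general type.

\begin{proof}[Proof of Theorem \ref{unordered}]
Suppose that a smooth projective model of $\cM^u_{g,n}$ has a fibration of general type, with base $Z$. Let $\Bbbk$ be the algebraic closure of $\CC(Z)$ in $\CC(\cM_{g,n})$. Pulling back forms, we see that $\Bbbk$ defines a fibration of general type of $X$.

Since $\cM_g$ is not of general type, Theorem \ref{special}, which we proved for the stack, shows that $\Bbbk=\CC(\cM_{g,S})$ for a non-empty subset $S$ of the marked points. The field $\Bbbk$ is stable under $S_n$ and determines $S$. Hence $S$ consists of all the points. It follows that $\dim Z=\dim\cM^u_{g,n}$, so $\cM^u_{g,n}$ is of general type.

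For $n\geq g$ this cannot happen, so $\cM^u_{g,n}$ is special. Finally, $\cP_{g,d}$ is dominated by $\cM^u_{g,n}$ whenever $n\geq g$ and $n\equiv d \pmod{2g-2}$, and a variety dominated by a special variety is special \cite[\S 2]{Campana}.
\end{proof}

\end{document}
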